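\documentclass[a4paper,11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumitem,titlesec}
\usepackage[margin=2.5cm]{geometry}
\setlist[enumerate]{topsep=0pt,noitemsep,label=\textup{(\roman*)}}
\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem*{MainThm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{examples}[subsection]{Examples}
\numberwithin{equation}{subsection}
\titleformat{\section}[block]{\filcenter\large\bfseries}{\thesection.}{1em}{}
\titleformat{\subsection}[runin]{\bfseries}{\thesubsection}{.5em}{}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\so}{\mathfrak{so}}
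\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Frob}{Frob}

\begin{document}

\begin{center}
\textbf{\Large ON ORDINARY PRIMES FOR HYPERK\"AHLER VARIETIES}
\medskip

\textbf{\Large AND THE REDUCTIONS OF VARIETIES WITH $h^{2,0}=1$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{6mm}

\begin{quote}
\small\textbf{Abstract.} We prove Serre's conjecture on ordinary primes for hyperk\"ahler varieties over number fields, of arbitrary deformation type, and we compute the density of these primes. The computation rests on a general theorem: for every variety with $h^{2,0}=1$, the Newton polygon in degree~$2$ at a set of primes of density~$1$ is determined by the way the prime decomposes in a fixed finite Galois extension. No case of the Tate or Mumford-Tate conjecture is assumed.
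\end{quote}

\section*{Introduction}

\subsection{}
Let $X$ be a smooth projective variety over a number field~$K$. A conjecture attributed to Serre predicts that the primes of~$K$ at which $X$ has ordinary reduction form a set of positive density; see \cite{Joshi}, Conjecture~3.2.1. Ordinarity is meant in the sense of Bloch and Kato. At all but finitely many primes it says that the Newton and Hodge polygons agree in every degree. The conjecture is classical for elliptic curves. It was proven for abelian surfaces by Ogus~\cite{Ogus}, and for K3 surfaces by Joshi and Rajan~\cite{JR} and by Bogomolov and Zarhin~\cite{BZ}. It is open already for abelian threefolds.

We treat the higher-dimensional analogues of K3 surfaces, and for these we also determine which primes are ordinary, up to a set of density zero.

\begin{MainThm}
Let $X$ be a hyperk\"ahler variety over a number field~$K$. There is a finite Galois extension $K\subset L$ with the following properties.
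\begin{enumerate}
\item At the primes of~$K$ that split completely in~$L$, outside a set of density~$0$, the reduction of~$X$ is ordinary.
\item Among the remaining primes of degree~$1$, only finitely many are ordinary.
\end{enumerate}
In particular, the ordinary primes of~$X$ have density $1/[L:K]$, and those of~$X_L$ have density~$1$. If $b_2(X)\geq4$, the field~$L$ is generated over~$K$ by the scalars through which the Hodge endomorphisms of the transcendental part of~$H^2$ act on the symplectic form.
\end{MainThm}

\subsection{}
Most of the paper is about a more general question. Suppose only that $h^{2,0}(X)=1$. The Newton polygon of~$H^2$ at a good prime~$v$ is then described by one invariant, the height $h(v)\in\{1,2,\ldots,\infty\}$. For a K3 surface this is the height of the formal Brauer group. How is $h(v)$ distributed?

Theorem~\ref{HeightThm} gives the answer. There is a finite Galois extension $K\subset L$ such that, outside a set of density~$0$, the height $h(v)$ is the residue degree of~$v$ in~$L$. The only exception occurs when the connected $\ell$-adic monodromy group is a torus; then certain Frobenius classes give $h(v)=\infty$, as in Deuring's criterion for elliptic curves with complex multiplication. The theorem applies to any cohomology group of K3 type. It includes rigid varieties, for which no relation with abelian varieties is known.

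\subsection{}
Let us describe what we take from earlier work. The idea that a normalized Frobenius trace is a bounded integer at the non-ordinary primes underlies \cite{Ogus}, \cite{JR} and~\cite{BZ}. Sawin~\cite{Sawin} applied it to each connected component of the monodromy group, and so found the density of the ordinary primes of an abelian surface. For K3 surfaces, Can and Lin~\cite{CanLin} have recently studied the density of the $\mu$-ordinary primes, and in that case Theorem~\ref{HeightThm} overlaps with their work. The description of the identity component of the monodromy group that we use is due to Moonen~\cite{Moonen}, and is based on a theorem of Pink~\cite{Pink}.

On a hyperk\"ahler variety, the passage from degree~$2$ to other degrees is made with the Lie algebra of Looijenga, Lunts and Verbitsky. The obstacle is the centralizer of this algebra. It appears in the form of the defect group of Floccari, Fu and Zhang~\cite{FFZ}, and again in the work of Tang and Zou~\cite{TZ} and of Ito and Zou~\cite{IZ} on the Mumford-Tate conjecture. Our Proposition~\ref{SlopeProp} is a crystalline counterpart of the rigidity of Hodge cocharacters proven in~\cite{TZ}. The positivity of the density should also be obtainable from \cite{TZ} or~\cite{IZ}; our argument is local and does not use these papers.

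\subsection{}
The proof of Theorem~\ref{HeightThm} goes as follows. The Galois group of~$K$ permutes the non-trivial irreducible summands of the cohomology under the connected monodromy group, and $L$ is the field cut out by this permutation action. The height is the least~$r$ for which the trace of the $r$th power of Frobenius is not an integer. We show that, generically, this is the length of an orbit of Frobenius on the set of summands.

It remains to see that all orbits have the same length. If the Mumford-Tate conjecture holds and Hodge classes are absolute, this is clear, as the summands then correspond to the embeddings of a number field. In general no such field is available. We use instead that the non-cyclotomic part of a Frobenius polynomial is irreducible over~$\Q$, and that the orbit lengths can be read off from the roots of this polynomial.

The method needs the outer Hodge number to be~$1$. We do not prove Serre's conjecture for general varieties, and we say nothing about whether the exceptional sets of density~$0$ are infinite.

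\subsection{}
In Section~\ref{Review} we recall the properties of the Frobenius polynomials. Section~\ref{Components} describes the components of the monodromy group, and Section~\ref{Heights} contains the theorem on heights. In Section~\ref{Slopes} we compute the slopes of a hyperk\"ahler variety in all degrees. The Main Theorem is proven in Section~\ref{Applications}.

\subsection{}
\textit{Notation and conventions.} (a) Varieties are geometrically connected. A hyperk\"ahler variety over~$K$ is a smooth projective variety~$X$ such that $X(\C)$ is simply connected and $H^0(X,\Omega^2)$ is spanned by a symplectic form.

(b) We write $\Gamma_K=\Gal(\Kbar/K)$, and $\Frob_v$ for a geometric Frobenius element at~$v$. Density means natural density. A prime has degree~$1$ if its residue field is a prime field; such primes have density~$1$.

(c) We fix a prime number~$\ell$, write $k=\Qbar_\ell$, and let $\Qbar$ be the algebraic closure of~$\Q$ in~$k$.

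\section{Review of Frobenius polynomials of K3 type}
\label{Review}

\subsection{}
\label{Setup}
Let $X$ be a smooth projective variety over~$K$. Throughout Sections \ref{Review}--\ref{Heights} we fix an integer~$i$ such that $H^{2i}(X)$ is of K3 type, by which we mean that
\[
h^{i+1,i-1}(X)=1,\qquad h^{a,2i-a}(X)=0\quad\text{for $a>i+1$.}
\]
For $i=1$ this is the condition $h^{2,0}(X)=1$. Put $H=H^{2i}\bigl(X_{\Kbar},\Q_\ell(i)\bigr)$ and $b=\dim(H)$.

Choose an integer~$M$, divisible by~$\ell$, by~$b!$ and by the discriminant of~$K$, such that $X$ has a smooth projective model over $O_K[1/M]$ whose Hodge and de Rham cohomology modules are locally free. Let $\Sigma$ be the set of primes of degree~$1$ that do not divide~$M$. For $v\in\Sigma$ the reduction~$X_v$ has the same Hodge numbers as~$X$, and its crystalline cohomology is torsion-free.

\subsection{}
\label{HeightDef}
Let $v\in\Sigma$ have residue characteristic~$p$, and put
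\[
P_v(x)=\det(x-\Frob_v\mid H),\qquad t_r(v)=\tr(\Frob_v^r\mid H).
\]
By Deligne~\cite{Deligne}, $P_v$ has coefficients in $\Z[1/p]$ and all its complex roots have absolute value~$1$. By Katz and Messing~\cite{KM}, it can also be computed on crystalline cohomology. By Mazur's theorem~\cite{Mazur}, its Newton polygon at~$p$ therefore lies on or above the polygon with slopes $-1,0,\ldots,0,1$, and has the same endpoints.

The vertices of the Newton polygon have integer coordinates, and the roots of~$P_v$ are permuted by $\alpha\mapsto\alpha^{-1}$. This leaves two possibilities. Either all slopes are~$0$, in which case we put $h(v)=\infty$, or there is an integer $h=h(v)\geq1$ such that the non-zero slopes are $-1/h$ and~$1/h$, each with multiplicity~$h$. We call $h(v)$ the \emph{height} at~$v$. The Newton and Hodge polygons coincide if and only if $h(v)=1$.

The next lemma is familiar for K3 surfaces; for~(i) compare~\cite{YuYui}.

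\begin{lemma}
\label{PolyLemma}
Let $v\in\Sigma$.
\begin{enumerate}
\item If $h(v)=\infty$, then $P_v$ is a product of cyclotomic polynomials. If $h(v)<\infty$, then $P_v$ is the product of some cyclotomic polynomials and a single non-cyclotomic polynomial~$Q_v$ that is irreducible over~$\Q$.
\item For $1\leq r<h(v)$, the number $t_r(v)$ is an integer with $|t_r(v)|\leq b$. If $h=h(v)$ is finite, $t_h(v)$ is not an integer.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Consider a monic irreducible factor of~$P_v$ over~$\Q$. If none of its roots in~$\Qbar_p$ has negative valuation, its roots are algebraic integers, and by Kronecker's theorem it is cyclotomic. If $h=h(v)$ is finite, the factor of~$P_v$ over~$\Q_p$ that collects the roots of negative valuation has degree~$h$, and its roots have valuation $-1/h$. It is therefore irreducible over~$\Q_p$. As it divides~$P_v$ only once, there is exactly one non-cyclotomic factor over~$\Q$, and it has multiplicity~$1$.

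(ii) For $r<h(v)$, the $r$th power of any root has valuation $>-1$. So $t_r(v)\in\Z[1/p]$ has valuation $>-1$ and is an integer. The bound is clear. Let $e_j$ be the $j$th elementary symmetric function of the roots. The Newton polygon shows that $e_j\in\Z$ for $j<h$ and that $e_h$ has valuation~$-1$. Newton's identities give $t_h(v)\equiv\pm he_h \bmod \Z$, and $p\nmid h$ because $p>b$.
\end{proof}

\subsection{}
\label{NDef}
We fix a positive integer~$N$ that is divisible by $1,2,\ldots,b$ and by the order of every root of unity of degree at most~$b$ over~$\Q$. A root~$\alpha$ of~$P_v$ with $\alpha^N\neq1$ is then a root of~$Q_v$.

\section{The components of the $\ell$-adic monodromy group}
\label{Components}

\subsection{}
\label{Cheb}
Let $V$ be the semisimplification of the $\Gamma_K$-module $H\otimes k$. Let $G\subset\GL(V)$ be the Zariski closure of the image of~$\Gamma_K$, and $G^0$ its identity component. This is a reductive group. It is not trivial, because $V$ has a non-zero Hodge-Tate weight.

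The group~$G$ preserves a non-degenerate symmetric bilinear form~$\phi$ on~$V$. Indeed, an ample class over~$K$ and the hard Lefschetz theorem give an invariant form of this kind on $H\otimes k$. If $Y$ is a maximal $\Gamma_K$-stable isotropic subspace, then $Y^\perp/Y$ is semisimple and $V\cong (Y^\perp/Y)\oplus Y^{\rm ss}\oplus (Y^{\rm ss})^\vee$. We take the induced form on the first summand and the hyperbolic form on the other two.

We use Chebotarev's theorem in the following form (see \cite{SerreCheb}, and \cite{Rajan}, Theorem~3). If $Z\subset G$ is Zariski closed, stable under conjugation, and contains no component of~$G$, then the primes~$v$ with $\Frob_v\in Z$ have density~$0$. On the other hand, each component of~$G$ contains a Frobenius element for a set of primes of positive density.

The following is \cite{Moonen}, Theorem~2.6, over the algebraically closed field~$k$. Its hypothesis, that $G^0$ is generated by cocharacters with weights $-1,0,\ldots,0,1$, holds by \cite{Pink}, Theorem~3.18; see \cite{Moonen}, Theorem~2.4.

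\begin{proposition}
\label{Structure}
There are an orthogonal decomposition $V=V_0\oplus V_1\oplus\cdots\oplus V_t$ and a decomposition $G^0=G_1\times\cdots\times G_t$, where $V_0$ is the space of $G^0$-invariants and $G_j$ acts only on~$V_j$. For each $j\geq1$, either $\dim(V_j)\geq3$ and $G_j=\SO(V_j)$, or $V_j=W\oplus W^\vee$ with $W$ and~$W^\vee$ isotropic and $G_j=\GL(W)$.
\end{proposition}

\subsection{}
\label{LDef}
Let $I$ be the set of non-trivial irreducible $G^0$-submodules of~$V$. By the proposition they are pairwise non-isomorphic, and
\[
V=V_0\oplus T,\qquad T=\bigoplus_{W\in I}W .
\]
The group~$G$ acts on~$V_0$ through a finite quotient. It permutes~$I$, and this action commutes with the involution~$\iota$ that sends a summand to its dual. We define~$L$ to be the finite Galois extension of~$K$ such that $\Gamma_L$ is the kernel of the action of~$\Gamma_K$ on~$I$. Thus $\Gal(L/K)$ is a group of permutations of~$I$.

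Let $C$ be a component of~$G$, inducing the permutation~$\gamma$. We call $W\in I$ \emph{degenerate for~$C$} if $\dim(W)=1$ and $\iota W$ lies in the $\gamma$-orbit of~$W$.

\begin{lemma}
\label{FamilyLemma}
Suppose $W\in I$ is not degenerate for~$C$, and let $d$ be the length of its $\gamma$-orbit. There is a polynomial $A\in k[x]$ such that for every $s\in k^*$ there exists $g_s\in C$ with
\begin{equation}
\label{eq:family}
\det(x-g_s\mid V)=(x^d-s)(x^d-s^{-1})\cdot A(x),
\end{equation}
and such that $s$ is an eigenvalue of~$g_s^d$ on~$W$.
\end{lemma}

\begin{proof}
For $g\in C$, write $g_W$ for the restriction of~$g^d$ to~$W$. On the sum of the $\gamma$-orbit of~$W$, the characteristic polynomial of~$g$ is $\det(x^d-g_W)$. Fix $g\in C$, and let $a$ range over the factor~$G_j$ that acts on~$W$. The elements~$ga$ agree with~$g$ on~$V_0$ and on all summands other than $W$ and~$\iota W$. So only the orbits of $W$ and~$\iota W$ contribute to the variation of the characteristic polynomial. There are three cases.

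First suppose $\iota W=W$. Then $(ga)_W=g_Wa$ ranges over a coset of $\SO(W)$ in the orthogonal group. As $\dim(W)\geq3$, this coset contains an element with eigenvalues $s,s^{-1},1,\ldots,1,\det(g_W)$.

Next suppose $\iota W$ is not in the orbit of~$W$. Then $(ga)_W=g_Wa$ ranges over $\GL(W)$, and $(ga)_{\iota W}$ is its contragredient. Choose $(ga)_W$ with eigenvalues $s,1,\ldots,1$.

Finally suppose $\iota W\neq W$ lies in the orbit of~$W$. Then $d$ is even, $\iota W=\gamma^{d/2}W$, and by assumption $\dim(W)\geq2$. Put $u=(ga)^{d/2}$. Its restriction to~$W$ is $g^{d/2}a$, which ranges over all isomorphisms $W\to\iota W$. Hence $\beta(y,z)=\phi(uy,z)$ ranges over all non-degenerate bilinear forms on~$W$. As $u$ preserves~$\phi$, we have $\beta(y,z)=\beta(z,u^2y)$. So if $B$ is the matrix of~$\beta$, then $(ga)_W=B^{-1}\cdot{}^tB$. Choose $B$ to be the direct sum of $\bigl(\begin{smallmatrix}0&1\\ s&0\end{smallmatrix}\bigr)$ and an identity matrix. The eigenvalues of $(ga)_W$ are then $s,s^{-1},1,\ldots,1$.

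In each case $g_s=ga$ has the required properties.
\end{proof}

\begin{lemma}
\label{GenericLemma}
Let $C$, $W$ and~$d$ be as in Lemma~\textup{\ref{FamilyLemma}}.
\begin{enumerate}
\item The function $g\mapsto\tr(g^d\mid V)$ is not constant on~$C$.
\item For all $g$ in a dense open subset of~$C$, the operator~$g^N$ on~$V$ has an eigenvalue $\lambda\neq1$ whose multiplicity is exactly~$d$.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{eq:family}, the trace of~$g_s^d$ differs from $d(s+s^{-1})$ by a constant. This gives~(i).

For~(ii), write $V=U\oplus U'$, where $U$ is the sum of the orbit of~$W$ and $U'$ is the sum of~$V_0$ and the other summands. All orbit lengths divide~$N$, so $g^N$ preserves every summand. Its restrictions to the $d$ summands of~$U$ are conjugate. It therefore suffices that $g^N|_W$ have a simple eigenvalue $\lambda\neq1$ that is not an eigenvalue of $g^N|_{U'}$.

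This is an open condition on~$g$. Indeed, it describes the image of an open subset of the scheme $\{(g,\lambda)\mid\det(\lambda-g^N|_W)=0\}$, which is finite and flat over~$C$. By~\eqref{eq:family} it is satisfied by $g=g_s$ and $\lambda=s^{N/d}$, for all but finitely many~$s$.
\end{proof}

\section{Monodromy and the distribution of heights}
\label{Heights}

\subsection{}
We keep the notation of the previous sections. Our first goal is to prove that $\Gal(L/K)$ acts freely on~$I$. Summands of dimension~$1$ require a separate argument, with which we begin.

\begin{lemma}
\label{TorusLemma}
Suppose some $W\in I$ has dimension~$1$. Then all elements of~$I$ have dimension~$1$, so that $G^0$ is a torus, and the group of permutations generated by $\Gal(L/K)$ and~$\iota$ acts freely on~$I$.
\end{lemma}

\begin{proof}
Choose a finite Galois extension $K\subset K'$ such that $\Gamma_{K'}$ maps into~$G^0$, and let $\chi\colon\Gamma_{K'}\to k^*$ be the character through which it acts on~$W$. This character has infinite order and is Hodge-Tate at the primes above~$\ell$. It is therefore the $\ell$-adic realization of an algebraic Hecke character; see \cite{SerreAb}, Chapter~III and its appendix. In particular, its values at Frobenius elements lie in a number field, and for each $\tau\in\Gal(\Qbar/\Q)$ there is a continuous character ${}^\tau\!\chi\colon\Gamma_{K'}\to k^*$ with
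\[
{}^\tau\!\chi(\Frob_w)=\tau\bigl(\chi(\Frob_w)\bigr)
\]
for almost all primes~$w$. There are finitely many such characters. After enlarging~$K'$, we may assume that the monodromy group of the direct sum of~$V$ and all~${}^\tau\!\chi$ is connected. Let $J$ be the set of characters of~$\Gamma_{K'}$ of the form~${}^\tau\!\chi$.

By Chebotarev's theorem, the following hold for a set of primes~$w$ of~$K'$ of density~$1$:
\begin{enumerate}[label=---]
\item $w$ has degree~$1$ and lies over a prime $v\in\Sigma$;
\item $\chi(\Frob_w)^N\neq1$, and the values $\psi(\Frob_w)$ for $\psi\in J$ are distinct;
\item $\Frob_w$ has no eigenvalue $\zeta\neq1$ on~$V$ with $\zeta^N=1$.
\end{enumerate}
(The last condition is open and is satisfied by the identity element.) For such~$w$, the number $\chi(\Frob_w)$ is a root of~$Q_v$, and Lemma~\ref{PolyLemma}(i) gives
\[
P_v(x)=(x-1)^{b-\#J}\cdot\prod_{\psi\in J}\bigl(x-\psi(\Frob_w)\bigr).
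\]
As $V$ is semisimple, it follows that $V$ is, as a representation of~$\Gamma_{K'}$, the direct sum of a trivial representation and the characters in~$J$. So we may identify $I$ with~$J$.

The group $\Gal(\Qbar/\Q)$ acts transitively on~$J$, through the values of the characters. This action commutes with that of~$\Gamma_K$, which is by conjugation of the argument, and with~$\iota$, which is inversion. A permutation that commutes with a transitive group and has a fixed point is the identity.
\end{proof}

\begin{proposition}
\label{FreeProp}
The group $\Gal(L/K)$ acts freely on~$I$.
\end{proposition}

\begin{proof}
By the lemma we may assume that all summands have dimension at least~$2$. Then no summand is degenerate for any component. Call $g\in G$ good if, for every length~$d$ of an orbit of~$g$ on~$I$, the operator~$g^N$ has an eigenvalue $\neq1$ of multiplicity~$d$. This property is invariant under conjugation. By Lemma~\ref{GenericLemma}(ii), the closure of the set of elements that are not good contains no component of~$G$.

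Let $\gamma\in\Gal(L/K)$. By~\ref{Cheb} there is a prime $v\in\Sigma$ with a Frobenius element that is good and induces~$\gamma$. Let $d$ and~$d'$ be the lengths of two $\gamma$-orbits. Then $P_v$ has roots $\alpha$ and~$\alpha'$ such that $\alpha^N$ and~$\alpha'^N$ are different from~$1$, and are roots of multiplicity $d$ and~$d'$, respectively, of the polynomial $\det(x-\Frob_v^N\mid V)\in\Q[x]$. By~\ref{NDef}, both $\alpha$ and~$\alpha'$ are roots of the irreducible polynomial~$Q_v$. Hence $\alpha^N$ and~$\alpha'^N$ are conjugate over~$\Q$, and $d=d'$. So if $\gamma$ has a fixed point, it is the identity.
\end{proof}

\subsection{}
The primes in~$\Sigma$ are unramified in~$L$. For $v\in\Sigma$, let $\gamma_v\in\Gal(L/K)$ be the image of~$\Frob_v$, and let $f(v)$ be its order, which is the residue degree of~$v$ in~$L$. We say that $v$ is of \emph{supersingular type} if $G^0$ is a torus and $\iota$ is a power of~$\gamma_v$. This depends only on the conjugacy class of~$\gamma_v$. If $G^0$ is a torus then $\iota$ is not the identity, so a prime that splits completely in~$L$ is never of supersingular type.

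\begin{theorem}
\label{HeightThm}
Let $X$ be a smooth projective variety over a number field~$K$ such that $H^{2i}(X)$ is of K3 type. Let $L$ be the field defined in~\textup{\ref{LDef}}.
\begin{enumerate}
\item For every $v\in\Sigma$, the height $h(v)$ is infinite or is a multiple of~$f(v)$.
\item If $v\in\Sigma$ is of supersingular type, then $h(v)=\infty$.
\item For the other primes $v\in\Sigma$ we have $h(v)=f(v)$, outside a set of density~$0$.
\end{enumerate}
In particular, the primes of any given height have a density, which is a rational number. The primes of height~$1$ have density $1/[L:K]$, and $L$ does not depend on~$\ell$.
\end{theorem}

\begin{proof}
(i) Suppose $r$ is not a multiple of~$f(v)$. By Proposition~\ref{FreeProp}, $\gamma_v^r$ has no fixed point on~$I$, so $\Frob_v^r$ has trace~$0$ on~$T$. Its trace on~$V_0$ is a sum of roots of unity. Hence the rational number $t_r(v)$ is an integer, and $r\neq h(v)$ by Lemma~\ref{PolyLemma}(ii).

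(ii) Put $u=\Frob_v^{f(v)/2}$, which induces~$\iota$ on~$I$. For $W\in I$, the operator~$u$ is an isometry of the hyperbolic plane $W\oplus\iota W$ that exchanges the two isotropic lines, so $u^2=1$ on this plane. All roots of~$P_v$ are therefore roots of unity.

(iii) Let $C$ be a component of~$G$ that contains a Frobenius element of a prime not of supersingular type, and let $f$ be the order of the permutation that it induces. By Proposition~\ref{FreeProp}, all orbits have length~$f$. No summand is degenerate for~$C$: otherwise, by Lemma~\ref{TorusLemma}, $G^0$ would be a torus and $\iota$ would be a power of this permutation. By Lemma~\ref{GenericLemma}(i),
\[
Z_C=\bigl\{g\in C\bigm| \tr(g^f\mid V)\in\{-b,-b+1,\ldots,b\}\bigr\}
\]
is a proper closed subset of~$C$. The union~$Z$ of these sets is stable under conjugation. If $v$ is not of supersingular type and $h(v)\neq f(v)$, then $h(v)>f(v)$ by~(i), and $\Frob_v\in Z$ by Lemma~\ref{PolyLemma}(ii). By~\ref{Cheb}, these primes have density~$0$.

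The assertions about densities now follow from Chebotarev's theorem for $L/K$. The heights do not depend on~$\ell$, and a Galois extension is determined by its set of completely split primes up to density~$0$. So $L$ does not depend on~$\ell$.
\end{proof}

\section{The slopes of a hyperk\"ahler variety}
\label{Slopes}

\subsection{}
\label{LLV}
Let $Y$ be a complex hyperk\"ahler variety of dimension~$2n$, and let $R=H^*(Y,\C)$. On~$R^2$ we have the Beauville-Bogomolov form~$q$, for which $\int y^{2n}$ is a fixed non-zero multiple of~$q(y)^n$.

For $y\in R^2$, let $L_y$ be multiplication by~$y$. If $y$ has the hard Lefschetz property, there is a unique operator~$\Lambda_y$ that forms an $\mathfrak{sl}_2$-triple with~$L_y$ and the operator that acts on~$R^j$ as $j-2n$. Let $\g(R)$ be the Lie algebra generated by all such $L_y$ and~$\Lambda_y$, and let $\s(R)$ be the derived algebra of its degree~$0$ part. We need the following results of Verbitsky~\cite{Verbitsky} and of Looijenga and Lunts (\cite{LL}, Section~4).
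\begin{enumerate}[label=\textup{(\alph*)}]
\item The algebra $\s(R)$ acts on~$R$ by derivations, and restriction to~$R^2$ gives an isomorphism $\s(R)\cong\so(R^2,q)$. As $b_2\geq3$, this Lie algebra is semisimple.
\item The operator~$\mu$ that acts on $H^{a,a'}(Y)$ as $(a-a')/2$ lies in~$\s(R)$.
\end{enumerate}

The definitions of $\g(R)$ and~$\s(R)$ involve only the graded algebra~$R$, and they make sense for a form of~$R$ over any field of characteristic~$0$. They commute with extension of scalars, because $y\mapsto\Lambda_y$ is a morphism on a non-empty open subset of an affine space, in which the rational points are dense.

\subsection{}
Let now $X$ be a hyperk\"ahler variety of dimension~$2n$ over~$K$, and let $v$ be a prime of good reduction. Let $K_0$ be the maximal unramified subfield of~$K_v$, and let $R$ be the rational crystalline cohomology ring of~$X_v$. This is a graded $K_0$-algebra with a semilinear automorphism~$\varphi$. We identify $R\otimes K_v$ with the de Rham cohomology of~$X_{K_v}$. After choosing an embedding $K_v\hookrightarrow\C$, we can apply~\ref{LLV} to~$R$.

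By the crystalline comparison theorem (see~\cite{Tsuji}), each~$R^j$ is weakly admissible. This means that for every $\varphi$-stable subspace $R'\subset R^j$ we have
\begin{equation}
\label{eq:wa}
t_H(R')\leq t_N(R'),\qquad\text{with equality for $R'=R^j$.}
\end{equation}
Here $t_N(R')$ is the sum of the slopes of~$R'$, and $t_H(R')$ is the sum of the jumps of the Hodge filtration induced on $R'\otimes K_v$, both counted with multiplicities.

Let $\nu$ be the $K_0$-linear operator on~$R$ that acts on the part of~$R^j$ of slope~$\lambda$ as multiplication by $\lambda-j/2$.

\begin{proposition}
\label{SlopeProp}
The operator~$\nu$ lies in~$\s(R)$.
\end{proposition}

\begin{proof}
Slopes and degrees are additive under cup product, so $\nu$ is a derivation. It commutes with~$\varphi$ and vanishes on~$R^{4n}$. For $y\in R^2$ we find that $2n\cdot y^{2n-1}\nu(y)=\nu(y^{2n})=0$. So $\nu|_{R^2}$ annihilates~$q^n$, and hence~$q$. By \ref{LLV}(a) there is a unique $\nu'\in\s(R)$ that agrees with~$\nu$ on~$R^2$. As $\varphi$ is an automorphism of the graded ring~$R$, it normalizes~$\s(R)$, and by uniqueness it commutes with~$\nu'$.

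We must show that $\delta=\nu-\nu'$ is zero. It is a derivation of degree~$0$ that vanishes on~$R^2$, so it commutes with every~$L_y$. If $y$ has the hard Lefschetz property, $[\delta,\Lambda_y]$ is an operator of degree~$-2$ that commutes with~$L_y$, and by the representation theory of~$\mathfrak{sl}_2$ it is zero. Hence $\delta$ commutes with~$\g(R)$. In particular, $\nu$ and~$\nu'$ commute.

The element~$\nu'$ is semisimple with rational eigenvalues in the standard representation of $\so(R^2,q)$, and therefore in every representation. It follows that $\delta$ is diagonalizable with rational eigenvalues. Its eigenspaces are stable under $\varphi$ and~$\s(R)$.

Let $R'\subset R^j$ be any subspace that is stable under $\varphi$ and~$\s(R)$. As $\s(R)$ is semisimple, $\nu'$ and~$\mu$ have trace~$0$ on $R'\otimes\C$. Being stable under~$\mu$, this space is the direct sum of its intersections with the $H^{a,j-a}$. Therefore
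\[
t_H(R')=\tfrac j2\dim(R'),\qquad t_N(R')=\tfrac j2\dim(R')+\tr(\delta\mid R').
\]
Applying~\eqref{eq:wa} to the eigenspaces of~$\delta$, we see that all its eigenvalues are non-negative. Applying it to~$R^j$, we see that their sum is zero. So $\delta=0$.
\end{proof}

\subsection{}
\label{AllDegrees}
Take $i=1$ in~\ref{Setup}, and let $v\in\Sigma$ have height~$h$. If $h$ is finite, the non-zero eigenvalues of~$\nu$ on~$R^2$ are $\pm1/h$, each with multiplicity~$h$; otherwise $\nu$ vanishes on~$R^2$. The eigenvalue~$0$ occurs, on an ample class. These data determine the conjugacy class of~$\nu$ in $\so(R^2,q)\otimes\C$ under the special orthogonal group. So by the proposition, $h$ determines the Newton polygons of~$X_v$ in all degrees.

If $h=1$, the operator~$\nu$ is conjugate to~$\mu$. The two then have the same eigenvalues on each~$R^j$, which means that the Newton and Hodge polygons coincide in every degree.

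\section{Application to ordinary primes}
\label{Applications}

\subsection{}
We now prove the Main Theorem. Let $X$ be a hyperk\"ahler variety over~$K$, and let $L$ be the field of~\ref{LDef}, for $i=1$. For $v\in\Sigma$ the crystalline cohomology of~$X_v$ is torsion-free. By \cite{BK}, Proposition~7.3, $X_v$ is then ordinary if and only if its Newton and Hodge polygons coincide in all degrees. By~\ref{AllDegrees}, this is equivalent to $h(v)=1$.

Assertion~(i) of the Main Theorem thus follows from Theorem~\ref{HeightThm}(iii), and assertion~(ii) from Theorem~\ref{HeightThm}(i). All but finitely many primes of~$L$ of degree~$1$ lie over primes of~$\Sigma$ that split completely. So the ordinary primes of~$X_L$ have density~$1$.

\subsection{}
It remains to identify~$L$ when $b_2(X)\geq4$. Fix an embedding $\Kbar\subset\C$, and let $E$ be the algebra of Hodge endomorphisms of the transcendental part of $H^2(X_\C,\Q)$. By Zarhin~\cite{Zarhin}, $E$ is a field. Andr\'e has shown that the motive of~$X$ in degree~$2$ is abelian and satisfies the Mumford-Tate conjecture; see \cite{Andre}, Theorems 1.5.1 and~1.6.1, and also \cite{Moonen}, Remark~2.9.

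By the first of these results, the elements of~$E$ are absolute Hodge classes. So $\Gamma_K$ acts on~$E$, compatibly with its actions on $\ell$-adic cohomology and on $H^2_{\rm dR}(X)\otimes_K\Kbar$. By the second, $E\otimes k=\End_{G^0}(T)$. This identifies $I$, as a $\Gamma_K$-set, with the set of embeddings $E\to k$. Hence $\Gamma_L$ is the kernel of the action of~$\Gamma_K$ on~$E$.

The action of~$E$ on the line $H^0(X,\Omega^2)\otimes_K\Kbar$ is given by an embedding $\varepsilon\colon E\to\Kbar$. As this line has a basis defined over~$K$, the embedding is $\Gamma_K$-equivariant. It follows that $L=K\cdot\varepsilon(E)$, which finishes the proof of the Main Theorem.

\begin{examples}
(i) Let $X$ be a hyperk\"ahler variety over~$\Q$ with $b_2\geq4$. Then $L\cong E$, and the ordinary primes have density $1/[E:\Q]$. If $E$ is a real quadratic field, the inert primes have height~$2$, outside a set of density~$0$.

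(ii) Suppose in addition that $E=\Q(\zeta_{11})$, and let $m$ be the dimension over~$E$ of the transcendental part of~$H^2$. If $m\geq2$, the heights $1$, $2$, $5$ and~$10$ have densities $1/10$, $1/10$, $2/5$ and~$2/5$. If $m=1$, then $G^0$ is a torus and $\iota$ is complex conjugation. In this case the heights $1$, $5$ and~$\infty$ have densities $1/10$, $2/5$ and~$1/2$.

(iii) Theorem~\ref{HeightThm} applies to every surface with $p_g=1$, whether or not its periods vary in a family. With $i=2$ it applies to cubic fourfolds and to Gushel-Mukai fourfolds.
\end{examples}

\end{document}
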